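\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Maj}{Maj}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{On K-wise Independent Distributions and Majority: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take the majority of an odd number of fair bits, any $k$ of which are
independent. How far from fair can the outcome be? Benjamini, Gurel-Gurevich
and Peled placed the largest possible bias between $C/\sqrt{k\log k}$ and
$2\sqrt2/\sqrt k$. We give a short, self-contained proof of their theorem, with
the sharper bounds $1/(23\sqrt k)$ and $1/\sqrt k$.

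For the lower bound we cut a random walk at stopping times. This turns the
majority of the bits into an exact majority of $O(k)$ signs on average, and we
fix the parity of these signs. For the upper bound, one polynomial division
takes the place of the theory of the classical moment problem.
\end{abstract}

\section{Introduction}

Let $n$ be odd and let $\Maj_n$ be the majority function on $n$ bits. If the bits
are fair and independent then $\Maj_n$ is a fair bit. Now assume only that every
$k$ of the bits are independent, as is common in derandomization \cite{ABI}. How
large can the bias $|\Pr(\Maj_n=1)-\frac12|$ be?

Benjamini, Gurel-Gurevich and Peled \cite{BGP} studied such questions for
several boolean functions. We take as their main theorem the one on majority
\cite[Theorem 10]{BGP}, which is the leading example of their introduction and
underlies their results on composed functions. It says that for even
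$2\le k<n$ the largest bias lies between $C/\sqrt{k\log k}$ and
$2\sqrt2/\sqrt k$, and that fixing the parity of all $n$ bits gives bias at least
$1/(3\sqrt n)$. Theorem \ref{main} below contains all three assertions.

The lower bound is sketched in \cite{BGP}. The bits are split into $k+1$ fixed
groups, whose sums are nearly uniform modulo a suitable integer, and the total is
steered into one residue class (see \cite{BKR} for earlier work on $k$-wise
independent walks modulo an integer). Derksen, Ivanov, Lee and Viola \cite{DILV}
removed the logarithm, so the order $1/\sqrt k$ is not new. Their argument rests
on a theorem of Boppana, H{\aa}stad, Lee and Viola \cite{BHLV}, which provides
$k$-wise independent bits whose sum lies in a prescribed residue class, and on a
pointwise estimate extracted from the proof of that theorem.

Our construction needs no equidistribution estimate, because nothing in it is
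approximate. Draw a uniform string of $\pm1$'s and read it from the left, ending
a block whenever its sum reaches $\pm m$, where $m$ is of order $\sqrt{n/k}$. If
there are more than $k$ blocks and the product of their signs is the unfavourable
one, negate the first block. Cutting a walk in this way is classical \cite{Kn},
and negating blocks of variables to get a threshold function of fewer variables
appears in Peres's work on noise stability \cite{Pe}. A single constraint tying
together more than $k$ blocks is already used in \cite{BGP}. We have not seen
these ideas combined as they are here.

The upper bound is obtained in \cite{BGP} from the Chebyshev--Markov--Stieltjes
inequalities of the moment problem \cite{Ak}, an explicit formula for the
Krawtchouk polynomials and Stirling's formula. That paper also points to an
earlier version for codes \cite[Ch.~9, Theorem 23]{MS}. Later proofs
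\cite{DGJSV,DKN} cover general halfspaces, by approximation theory or smoothing
together with tail estimates. We keep the Krawtchouk kernel that lies behind the
bound of \cite{BGP}. However, the moment inequalities, whose usual proof needs
zeros of orthogonal polynomials, quadrature and one-sided interpolation, are
replaced by the few lines of Lemma \ref{sign}. What we need about the kernel is
then read off the three-term recurrence. Both of our arguments use the symmetry
of majority, and unlike \cite{DGJSV,DKN,DILV} we do not treat other thresholds.

Section \ref{basic} fixes notation and handles the parity distributions.
Section \ref{tools} gives one tool for each bound, and Section \ref{maj} proves
the theorem. The short computation of the kernel is in the appendix.

\section{Basic definitions and properties}\label{basic}

Our bits $X_1,\dots,X_n$ take the values $\pm1$, and $n$ is always odd. Put
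$S=X_1+\dots+X_n$, so that $S\ne0$ and $\Maj_n=\sgn S$. Write $\P$ for the
uniform distribution on $\{\pm1\}^n$.

\begin{definition}
$\A(n,k)$ consists of the distributions $\Q$ on $\{\pm1\}^n$ under which any $k$
of the bits are uniform on $\{\pm1\}^k$.
\end{definition}

A polynomial in $S$ of degree at most $k$ has the same mean under every
$\Q\in\A(n,k)$ as under $\P$. In particular $\E_\Q S^l=0$ for odd $l\le k$. Note
also that $\Q(\Maj_n=1)-\frac12=\frac12\E_\Q\Maj_n$.

Both bounds involve the numbers
$c_j=4^{-j}\binom{2j}{j}=\prod_{l=1}^j\frac{2l-1}{2l}$. Since $c_1=\frac12$ and
$\left(\frac{2l-1}{2l}\right)^2\ge\frac{l-1}{l}$, we have
\begin{equation}\label{c}
c_j\ \ge\ \frac1{2\sqrt j}\ \ge\ \sqrt{j+1}-\sqrt j\qquad(j\ge1).
\end{equation}

The two \emph{XOR distributions} are the uniform distributions on the strings
with product $1$ and on the strings with product $-1$.

\begin{lemma}\label{xor}
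Let $\sigma\in\{\pm1\}^{2j+1}$ be uniform subject to
$\prod_l\sigma_l=\eta(-1)^j$, where $\eta=\pm1$. Then any $2j$ coordinates of
$\sigma$ are independent and fair, and $\E\Maj_{2j+1}(\sigma)=\eta c_j$.
\end{lemma}
\begin{proof}
Any values of $2j$ coordinates have exactly one completion, which gives the first
claim. With probability $c_j$ the first $2j$ coordinates are tied. Their product
is then $(-1)^j$, so the last coordinate is $\eta$ and decides the majority.
Otherwise the first $2j$ coordinates decide it, and by symmetry this case
contributes $0$.
\end{proof}

\section{General tools}\label{tools}

\subsection{Cutting a string into blocks}

Fix an integer $m\ge1$. Read a string in $\{\pm1\}^n$ from left to right, and cut
each time the sum since the previous cut reaches $\pm m$. This produces $N\ge0$
\emph{complete blocks}, with sums $m\sigma_1,\dots,m\sigma_N$, and a possibly
empty remainder with sum $R$. Thus
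\begin{equation}\label{dec}
S=m(\sigma_1+\dots+\sigma_N)+R,\qquad \sigma_l=\pm1,\quad |R|<m.
\end{equation}
If $N$ is even then $R$ is odd, because $S$ is. In that case, and only in that
case, we count the remainder as one more block, with sign $\sigma_{N+1}=\sgn R$.
The number of blocks is therefore $2J+1$, where $J=\lfloor N/2\rfloor$.

Negating all the bits of a block moves no cut, since it preserves the absolute
values of the partial sums inside the block. So $\{\pm1\}^n$ splits into
\emph{classes} of strings that differ by negating blocks. A class contains exactly
one string for each $\sigma\in\{\pm1\}^{2J+1}$. On a class $N$ is constant, and
each bit is either constant or a fixed multiple of one $\sigma_l$.

\begin{lemma}\label{blocks}
For every string, $\Maj_n(X)=\Maj_{2J+1}(\sigma)$. Moreover, for every integer
$k\ge1$,
\[
\E_\P N\le\frac n{m^2}\qquad\text{and}\qquad\P(N<k)\le\frac{km^2}n .
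\]
\end{lemma}
\begin{proof}
Let $T=\sigma_1+\dots+\sigma_N$. If $T\ne0$ then both majorities equal $\sgn T$:
the first because $|R|<m$, the second because $|T|\ge2$ whenever the extra sign
is present. If $T=0$ then $N$ is even and both equal $\sgn R$.

Under $\P$, given the class, $\sigma_1,\dots,\sigma_N$ are independent fair signs,
independent of $R$. Hence \eqref{dec} gives
$n=\E_\P S^2=\E_\P(m^2N+R^2)\ge m^2\,\E_\P N$.

Finally, extend the string to an infinite sequence of independent fair bits and
keep cutting. A simple random walk from $0$ takes on average $m^2$ steps to reach
$\pm m$ (the gambler's ruin formula \cite[XIV.3]{Fe}). So the first $k$ complete
blocks have mean total length $km^2$. This length exceeds $n$ exactly when $N<k$,
and Markov's inequality applies.
\end{proof}

\subsection{Bounding the sign by an even polynomial}

\begin{lemma}\label{sign}
Let $Y$ be a random variable with finitely many values, all real and non-zero,
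such that $\E Y^l=0$ for odd $l<k$. Let $W$ be an even real polynomial of degree
at most $k$ with $W(t)\ge0$ and $W(it)\ge1$ for all real $t$. Then
$|\E\sgn Y|\le\E W(Y)$.
\end{lemma}
\begin{proof}
Fix $t>0$. The even polynomial $W(y)-W(it)$ vanishes at $y=\pm it$. Therefore
$y\,(W(y)-W(it))/(y^2+t^2)$ is an odd polynomial in $y$ of degree less than $k$,
and its value at $Y$ has mean zero. It follows that
\[
\left|\E\frac{Y}{Y^2+t^2}\right|
=\frac1{W(it)}\left|\E\frac{Y\,W(Y)}{Y^2+t^2}\right|
\le\E\frac{|Y|\,W(Y)}{Y^2+t^2}.
\]
Integrate over $t$, using
$\int_0^\infty\frac{y\,dt}{y^2+t^2}=\frac\pi2\sgn y$.
\end{proof}

This integral for the sign is standard (see e.g.\ \cite[Ch.~5]{Hi}), and the
division is the one in Hermite's formula for the interpolation error. We shall
take $W$ to be a normalized square of the following polynomial, the
Christoffel--Darboux kernel of the binomial distribution at the origin. It is
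constructed in the appendix.

\begin{lemma}\label{kernel}
For every integer $0\le r\le n/2$ there is an even real polynomial $K$ of degree
at most $2r$ such that, for all real $t$,
\[
K(it)\ \ge\ K(0)\ =\ \E_\P K(S)^2\ \ge\ \sqrt{r+1}.
\]
\end{lemma}

\section{Majority}\label{maj}

\begin{theorem}\label{main}
For odd $n$ and even $k$ with $2\le k<n$,
\[
\frac1{23\sqrt k}\ \le\ \max_{\Q\in\A(n,k)}\left|\Q(\Maj_n=1)-\frac12\right|
\ \le\ \frac1{\sqrt k}.
\]
If $\Q$ is either XOR distribution on $n$ bits, then
$|\Q(\Maj_n=1)-\frac12|\ge\frac1{3\sqrt n}$.
\end{theorem}

This gives the theorem of \cite{BGP} with $C=\sqrt{\log2}/23$. In particular,
$k(n)$-wise independence forces the bias to tend to $0$ if and only if
$k(n)\to\infty$.

\begin{proof}
\emph{The XOR distributions.} By Lemma \ref{xor} and \eqref{c}, the bias is
$\frac12c_{(n-1)/2}\ge1/\sqrt{8(n-1)}\ge1/(3\sqrt n)$.

\medskip\noindent
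\emph{The lower bound.} Cut into blocks with $m=\lceil\sqrt{n/(8k)}\,\rceil$.
Let $\Q$ give each class the same mass as $\P$ does. On a class with $N\ge k$,
spread this mass uniformly over the strings with $\prod_l\sigma_l=(-1)^J$. On any
other class, spread it uniformly over the whole class.

Within a class, any $k$ bits are determined by at most $k$ of the signs. If
$N\ge k$ then $2J\ge k$, as $k$ is even, so by Lemma \ref{xor} these signs are
still independent and fair. Thus on every class the $k$ bits have the same law
under $\Q$ as under $\P$, and $\Q\in\A(n,k)$.

By Lemmas \ref{xor} and \ref{blocks}, the $\Q$-mean of $\Maj_n$ on a class with
$N\ge k$ is $c_J$, which is at least $1/\sqrt{2N}$ by \eqref{c}. On the other
classes it is $0$.

Lemma \ref{blocks} gives $\E_\P N\le8k$. Also $\P(N\ge k)\ge\frac12$. Indeed, if
$m=1$ then $N=n>k$, while if $m\ge2$ then $m\le2(m-1)<2\sqrt{n/(8k)}$, so
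$\P(N<k)\le km^2/n<\frac12$. Hence $\E_\P(N\mid N\ge k)\le16k$, and by Jensen's
inequality
\[
\Q(\Maj_n=1)-\frac12
\ \ge\ \frac12\,\P(N\ge k)\;\E_\P\!\left(\frac1{\sqrt{2N}}\,\Big|\,N\ge k\right)
\ \ge\ \frac1{4\sqrt{32k}}\ \ge\ \frac1{23\sqrt k}.
\]

\medskip\noindent
\emph{The upper bound.} Let $\Q\in\A(n,k)$ be arbitrary. Take $K$ from Lemma
\ref{kernel} with $r=\lfloor k/4\rfloor$. Then $W=K^2/K(0)^2$ has degree at most
$k$ and satisfies the conditions of Lemma \ref{sign}. With $Y=S$ we get
\[
|\E_\Q\Maj_n|\ \le\ \E_\Q W(S)\ =\ \E_\P W(S)\ =\ \frac1{K(0)}
\ \le\ \frac1{\sqrt{r+1}}\ \le\ \frac2{\sqrt k}.
\]
The bias is half of the left-hand side.
\end{proof}

\section{Open questions}

The proof suggests two questions that we have not answered.
\begin{enumerate}
\item As $k\to\infty$ with $k/n\to\alpha\in(0,1)$, does $\sqrt k$ times the
largest bias converge, and to what function of $\alpha$?
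\item Is there an equally direct block construction for weighted majorities with
small weights, where a block can overshoot $\pm m$?
\end{enumerate}

\section{Appendix}

\subsection{Krawtchouk polynomials}

\begin{proof}[Proof of Lemma \ref{kernel}]
Let $e_j$ be the sum of all products of $j$ distinct bits, with $e_0=1$ and
$e_{-1}=0$. Under $\P$ the $e_j$ are orthogonal and $\E_\P e_j^2=\binom nj$.
Multiplying a product by a bit either adds that bit or deletes it, so
$Se_j=(j+1)e_{j+1}+(n-j+1)e_{j-1}$. After normalizing, this says that the
orthonormal variables $\binom nj^{-1/2}e_j$ equal $h_j(S)$, where $h_{-1}=0$,
$h_0=1$ and
\[
a_{j+1}h_{j+1}(y)=y\,h_j(y)-a_jh_{j-1}(y)\quad(0\le j<n),
\qquad a_j=\sqrt{j(n+1-j)}.
\]
The polynomial $h_j$ has degree $j$ and the parity of $j$. On the imaginary axis
the minus sign disappears: $g_j(t)=i^{-j}h_j(it)$ satisfies
\[
a_{j+1}g_{j+1}(t)=t\,g_j(t)+a_jg_{j-1}(t).
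\]
So $g_{2j}$ is an even polynomial with non-negative coefficients, and
$g_{2j}(t)\ge g_{2j}(0)\ge0$ for real $t$. Setting $t=0$ in the recurrence gives
\[
h_{2j}(0)^2=g_{2j}(0)^2=\prod_{l=1}^j\frac{a_{2l-1}^2}{a_{2l}^2}
=\prod_{l=1}^j\frac{2l-1}{2l}\cdot\frac{n+2-2l}{n+1-2l}\ \ge\ c_j .
\]
Define $K(y)=\sum_{j=0}^rh_{2j}(0)h_{2j}(y)$. Then
$K(it)=\sum_{j=0}^rg_{2j}(0)g_{2j}(t)\ge K(0)$. By orthonormality, \eqref{c} and
$c_0=1$,
\[
\E_\P K(S)^2=K(0)=\sum_{j=0}^rh_{2j}(0)^2\ \ge\ \sum_{j=0}^rc_j\ \ge\ \sqrt{r+1}.
\qedhere
\]
\end{proof}

\end{document}
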